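\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}

\newcommand{\ha}{\mathsf{HA}}
\newcommand{\pa}{\mathsf{PA}}
\newcommand{\ect}{\mathsf{ECT}_0}
\newcommand{\ipc}{\mathsf{IPC}}
\newcommand{\MP}{\mathsf{MP}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\rz}{\mathrel{\mathbf{r}}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\zn}{{\sim}}
\newcommand{\tree}{\mathsf{Tree}}
\newcommand{\hit}{\mathsf{Hit}}
\newcommand{\free}{\mathsf{Free}}
\newcommand{\new}{\mathsf{New}}
\newcommand{\val}{\mathsf{Val}}
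\newcommand{\ex}{\mathsf{Ex}}
\newcommand{\defend}{\hfill$\lozenge$}
\setlist{itemsep=1pt,topsep=3pt}

\begin{document}

\begin{center}
{\Large Provability Logic and Church's Thesis}

\medskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The theory $\ha+\ect$ consists of the sentences that Heyting Arithmetic proves to be
realizable in the sense of Kleene. We show that the provability logic of this theory is
undecidable, and that the same holds for the set of its admissible propositional rules.
Its propositional logic is known to be just intuitionistic logic.

To every finite set of tiles we assign a propositional rule. If the tiles do not tile the
plane, then the rule is admissible, provably in $\ha$. If they tile the plane periodically,
then the rule is not admissible.

\medskip\noindent
\textit{Keywords \& Phrases}. Provability Logic, Constructivism, Admissible Rules,
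Realizability, Undecidability
\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

In 1976, Robert Solovay showed that the propositional principles which Peano Arithmetic
proves about its own provability predicate form a simple and decidable modal logic
\cite{Solovay}. The same logic turned out to govern every $\Sigma_1$-sound classical theory
of reasonable strength. For constructive theories, the question is much harder. One reason is
that such theories are closed under propositional rules $A/B$ for which $A\to B$ is not
derivable. Whenever a theory can verify that it is closed under such a rule, the principle
$\Box A\to\Box B$ enters its provability logic.

For Heyting Arithmetic $\ha$, these matters are by now well understood. Its admissible
rules are those of intuitionistic propositional logic $\ipc$ \cite{Rules}, so they form a
decidable set \cite{Rybakov} with an explicit basis \cite{Iemhoff}. Ardeshir and Mojtahedi
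determined the $\Sigma_1$-provability logic of $\ha$ \cite{AM}. Visser and Zoethout gave a
second proof, by embedding finite Kripke models into theories that prove their own
completeness, and they found an extension of $\ha$ whose provability logic is
$\mathsf{iGLC}$ \cite{VZ}. Finally, the preprint \cite{Mojtahedi} by Mojtahedi axiomatizes the
full provability logic of $\ha$. All these logics are decidable.

Results about $\ha$ do not transfer to its extensions, so each constructive principle has to
be investigated separately. For Markov's principle, the closed fragment was determined in
\cite{Closed}. This paper is about the other characteristic principle of recursive
mathematics, the \emph{Extended Church's Thesis} $\ect$. By a theorem of Troelstra, $\ha+\ect$
proves a sentence exactly if $\ha$ proves that it is realizable. Gavrilenko showed that
the propositional logic of this theory is $\ipc$ \cite{Gavrilenko}. As far as we know, neither
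its admissible rules nor its provability logic have been determined; see \cite{Rules,BV} for
a discussion of this circle of problems. We show that no description by a decidable
calculus, of the kind found for $\ha$, is possible.

\begin{mainthm}
The provability logic of $\ha+\ect$ is undecidable, even when restricted to sentences
$\Box A\to\Box B$ with $A$ and $B$ box-free. The set of admissible propositional rules of
$\ha+\ect$ is undecidable as well.
\end{mainthm}

The proof starts from a propositional formula $\beta$ whose realizers behave like tilings of
the plane. If there is no tiling, then a search through the behaviour of a realizer of $\beta$
produces a realizer of a certain disjunction $Q$. We need a form of Markov's principle to see
that this search terminates, and $\ha+\ect$ does not prove that principle. The main
difficulty is to get around this. We do so by means of a rule, which in essence infers $C$
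from $(\beta\to Q)\to C$. The formula $C$ has to meet two competing demands. On the one hand,
our form of Markov's principle must be eliminable from proofs of $C$. On the other hand, a
periodic tiling must yield an arithmetical instance in which $C$ is unprovable, but follows from
$\beta\to Q$.

Several ingredients come from earlier work. Searches whose termination rests on Markov's
principle are behind the realizable but underivable formulae of Rose and Ceitin; see
\cite{Plisko}. Our elimination of that principle uses the de Jongh translation
\cite{Subst,Closed}, which is a formalized version of Smory\'nski's operation of adding a
root to Kripke models \cite{Smorynski}. Describing a grid by one existential and two
universal quantifiers goes back to \cite{KMW}. Propositions that are realized by all numbers
with a bounded number of exceptions are studied in \cite{LvO}. Almeida and Knudstorp recently
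proved that Medvedev's logic, a relative of realizability, is undecidable \cite{AK}. We do
not use their result, and no analogue of it holds for the propositional logic of our theory.

The paper is organized as follows. Section~\ref{sec_pre} collects known material. In
Section~\ref{sec_rule}, we define the rule belonging to a tile set and prove that it is
admissible if there is no tiling. In Section~\ref{sec_counter}, we turn a periodic tiling into a
counterexample to the rule. Section~\ref{sec_app} combines the two halves.

\section{Prerequisites}\label{sec_pre}

This section contains no new results. We fix our notation in Section~\ref{sub_arith} and
recall the basic facts about $\ect$ in Section~\ref{sub_ect}. Section~\ref{sub_dj} treats the
de Jongh translation, and Section~\ref{sub_tile} states the tiling problem that we use.

\subsection{Arithmetic and Provability}\label{sub_arith}

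We formulate $\ha$ and $\pa$ with symbols for all primitive recursive functions. Tuples and
finite sets are coded by numbers in a bijective way, and $(x)_i$ is the $i$th component of $x$.
The $\Sigma_1$-formula $\{e\}(x)=y$ says that the $e$th partial recursive function converges on
$x$ with value $y$, and $\{e\}(x)\dn$ says that it converges.

A formula is \emph{negative} if it is built from atomic formulae, including $\bot$, by
$\wedge$, $\to$ and $\forall$. It is \emph{almost negative} if it is built from
$\Sigma_1$-formulae in this way. We apply these terms, and the term $\Sigma_1$, up to
equivalence in $\ha$. Thus the $\Sigma_1$-formulae are closed under conjunction, disjunction,
existential quantification and bounded universal quantification. We call a metamathematical
statement \emph{verifiable} if its formalization, with formulae and proofs as variables, is
provable in $\pa$.

\begin{prop}\label{basic}
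\begin{enumerate}[label=\textup{(\roman*)}]
\item $\pa$ is conservative over $\ha$ for negative formulae and for $\Pi_2$-formulae.
\item For every finite subtheory $\ha_0$ of $\ha$ and every formula $B(\vec x)$, we have
$\vdash_\ha\Box_{\ha_0}B(\vec x)\to B(\vec x)$.
\end{enumerate}
Both statements are verifiable.
\end{prop}

Here, as always, free variables under a box stand for the corresponding numerals. Item (i) is
proved by the translations of G\"odel--Gentzen and Friedman \cite{Friedman}. For (ii), see
\cite[\S1.5]{Troelstra} and \cite{Subst}.

\begin{defi}
Let $T$ be a recursively axiomatized extension of $\ha$. A \emph{realization} $\sigma$ assigns
an arithmetical sentence to each proposition letter. We extend it to a map $\sigma_T$ on modal
sentences that commutes with the connectives and reads $\Box$ as $\Box_T$. For box-free $A$,
we just write $\sigma A$.
\begin{enumerate}[label=(\roman*)]
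\item The \emph{logic for $\Box_T$ with respect to} a theory $U$ consists of the modal
sentences $A$ such that $\vdash_U\sigma_TA$ for all $\sigma$. For $U=T$, this is the
\emph{provability logic} of $T$.
\item For box-free $A$ and $B$, the rule $A/B$ is \emph{admissible} in $T$ if
$\vdash_T\sigma A$ implies $\vdash_T\sigma B$ for all $\sigma$.\defend
\end{enumerate}
\end{defi}

\subsection{Church's Thesis and Realizability}\label{sub_ect}

\begin{defi}
The scheme $\ect$ is
\[
\forall x\,(H(x)\to\exists y\,B(x,y))\to
\exists e\,\forall x\,\bigl(H(x)\to\exists y\,(\{e\}(x)=y\wedge B(x,y))\bigr),
\]
where $H$ is almost negative and parameters are allowed. From now on, $T$ denotes the theory
$\ha+\ect$, with its usual primitive recursive axiomatization.\defend
\end{defi}

We often use the following special case. If $H$ is almost negative and
$\forall x\,(H(x)\to B_0\vee\dots\vee B_n)$, then there is an $e$ such that
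\begin{equation}\label{selector}
\forall x\,\Bigl(H(x)\to\bigvee_{i\le n}(\{e\}(x)=i\wedge B_i)\Bigr).
\end{equation}
We call $\{e\}$ a \emph{selector} for the given implication. It may have several arguments, or
only the dummy argument $0$. A selector may also converge where $H$ fails, and nothing is
claimed about such values.

We write $x\rz A$ for Kleene's number realizability. The two clauses that we need explicitly are
\begin{align*}
x\rz(A\to B)&:\leftrightarrow\forall u\,(u\rz A\to\{x\}(u)\dn\wedge\{x\}(u)\rz B),\\
x\rz(A\vee B)&:\leftrightarrow((x)_0=0\to(x)_1\rz A)\wedge((x)_0\ne0\to(x)_1\rz B).
\end{align*}

\begin{thm}[see {\cite[\S3.2]{Troelstra}}]\label{troelstra}
\begin{enumerate}[label=\textup{(\roman*)}]
\item The formula $x\rz A$ is almost negative, and $\vdash_TA\leftrightarrow\exists x\,(x\rz A)$.
\item If $A$ is a sentence and $\vdash_TA$, then there is an $e$ with
$\vdash_\ha\{e\}(0)\dn\wedge\{e\}(0)\rz A$.
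\item If $H(\vec x)$ is almost negative, then $\vdash_\ha y\rz H\to H$, and there is an $e$ with
$\vdash_\ha H\to\{e\}(\vec x)\dn\wedge\{e\}(\vec x)\rz H$.
\end{enumerate}
\end{thm}

The indices and derivations in this theorem are constructed by primitive recursion on formulae
and proofs, so the theorem is verifiable.

\begin{cor}\label{rules}
Let $H,H_0,\dots,H_n$ be almost negative, and let $B_0,\dots,B_n$ be sentences.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $T$ proves $H\to H_0\vee\dots\vee H_n$, then so does $\ha$. In particular, the almost
negative theorems of $T$ are true.
\item If $\vdash_TH(x)\to B_0\vee\dots\vee B_n$, then $T$ proves \eqref{selector} for some
numeral $e$.
\item $T$ has the disjunction property.
\end{enumerate}
Items \textup{(i)} and \textup{(ii)}, apart from the remark about truth, are verifiable.
\end{cor}
\begin{proof}
Apply a realizer of the implication, given by Theorem~\ref{troelstra}(ii), to the realizer of $H$
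from Theorem~\ref{troelstra}(iii). Provably in $\ha$, if $H$ holds, this computes the number of a
disjunct together with a realizer of that disjunct. The realizer implies the disjunct, in $\ha$
for (i) and in $T$ for (ii). For (iii), apply (ii) with $H=\top$. Then $T$ proves that
$\{e\}(0)$ converges to a number $i\le n$. By (i) it really does, and for this $i$ we
get $\vdash_TB_i$.
\end{proof}

\subsection{The de Jongh Translation}\label{sub_dj}

Let $\ha_0$ be a finite set of axioms of $\ha$ that contains the defining equations of all
function symbols occurring in it. In this subsection, the formulae to be translated are in the
language of $\ha_0$. We fix such a formula $L(v)$. The variable $v$ is treated as a constant: it
is never bound or substituted for.

\begin{defi}
We write $\triangle B$ for $\Box_{\ha_0}(L(v)\to B)$. The translation $(\cdot)^\circ$ leaves
atomic formulae unchanged, commutes with $\wedge$, $\vee$ and $\exists$, and satisfies
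\[
(B\to B')^\circ=(B^\circ\to B'^\circ)\wedge\triangle(B\to B'),\qquad
(\forall x\,B)^\circ=\forall x\,B^\circ\wedge\triangle\forall x\,B.\tag*{$\lozenge$}
\]
\end{defi}

Notice that $\Sigma_1$-formulae, written in the form $\exists x\,(t=0)$, are left unchanged.

\begin{lem}\label{dejongh}
We have $\vdash_\ha B^\circ\to\triangle B$. Moreover, $\vdash_{\ha_0}B$ implies
$\vdash_\ha B^\circ$. Both statements are verifiable.
\end{lem}
\begin{proof}
Provably in $\ha$, the theory $\ha_0$ evaluates each term of its language correctly at numerals.
So $\triangle$, and with it the translation, commutes with substitution up to provable
equivalence. This also gives the first statement for atomic $B$. The induction steps for
$\wedge$, $\vee$ and $\exists$ hold because $\triangle$ is closed under logical inference, and
those for $\to$ and $\forall$ hold by definition.

For the second statement, we show by induction on a natural deduction proof of $B$ from
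assumptions $\Delta$ that $\Delta^\circ\vdash_\ha B^\circ$. Among the logical rules, only the
introduction rules for $\to$ and $\forall$ ask for something extra, namely $\triangle B$. By the
first statement, $\Delta^\circ$ yields $\triangle B'$ for all $B'\in\Delta$. Repeating the given
derivation under $\triangle$, we obtain $\triangle B$. The axioms other than induction are
universal closures of equations and of implications between atomic formulae. Their translations
only add provable $\triangle$-conjuncts. Finally, consider an induction axiom of $\ha_0$, say
for $B$. Its translated premises yield $\forall x\,B^\circ$ by induction on $B^\circ$. They yield
$\triangle\forall x\,B$ by the first statement, since the axiom is available under $\triangle$.

Both inductions describe primitive recursive constructions of proofs, and can be carried out in
$\pa$.
\end{proof}

\subsection{Tilings}\label{sub_tile}

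\begin{defi}
A \emph{tile set} is a triple $\D=(D,\mathsf h,\mathsf v)$, where $D$ is a nonempty finite set
and $\mathsf h,\mathsf v\subseteq D\times D$. A \emph{tiling} is a map
$\tau\colon\mathbb Z^2\to D$ such that $(\tau(x,y),\tau(x+1,y))\in\mathsf h$ and
$(\tau(x,y),\tau(x,y+1))\in\mathsf v$ for all $x,y$. It is \emph{periodic} if it factors through
$(\mathbb Z/n\mathbb Z)^2$ for some $n\ge1$.\defend
\end{defi}

If $\D$ has no tiling, then by compactness there is an $n$ such that these conditions cannot even
be met on the square $\{0,\dots,n\}^2$.

\begin{thm}[Gurevich and Koryakov \cite{GK}; see also {\cite[\S3.1]{BGG}}]\label{gk}
No decidable set contains all tile sets without a tiling, but no tile set with a periodic tiling.
\end{thm}

\section{An Admissibility Theorem}\label{sec_rule}

In Section~\ref{sub_def}, we assign a rule to each tile set. Section~\ref{sub_markov} shows how
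the premise of this rule gives access to a form of Markov's principle. The heart of the argument
is Section~\ref{sub_extract}, where we use this principle to extract a tiling. In
Section~\ref{sub_adm}, we put the pieces together.

\subsection{Definition of the Rule}\label{sub_def}

Fix a tile set $\D=(D,\mathsf h,\mathsf v)$. We use four \emph{sorts}: the horizontal sorts $0,1$
and the vertical sorts $2,3$. For a sort $j$, let $j'$ be the other sort of the same direction.
We put $\mathsf m_j=\mathsf h$ if $j$ is horizontal and $\mathsf m_j=\mathsf v$ if $j$ is
vertical. Two sorts \emph{cross} if they have different directions.

Our proposition letters are $a,b,f,o,q$; the letters $z_j,w_j$ for $j\le4$; the letters
$p_j,l_j^+,l_j^-$ for $j<4$; and the letters $t_{ij}^d=t_{ji}^d$ for crossing sorts $i,j$ and
$d\in D$. For $j\le4$, we write $N_j$ for $\neg\neg z_j$. For $j<4$, we put
\[
X_j:=p_j\to(N_j\to a)\vee(N_j\to b),\qquad F_j:=N_j\to f,\qquad Q_j:=N_j\to q.
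\]

\begin{defi}
The formula $\beta$ is the conjunction of all formulae of the following forms.
\begin{enumerate}[label=(B\arabic*),leftmargin=3.5em]
\item $X_j\wedge X_{j'}\to l_j^+\vee l_j^-$;
\item $X_i\wedge X_j\to\bigvee_{d\in D}t_{ij}^d$, for $i$ horizontal and $j$ vertical;
\item $l_i^+\wedge t_{ij}^d\wedge t_{i'j}^{d'}\to F_i\vee F_{i'}\vee F_j$, for crossing $i,j$ and
$(d,d')\in D^2\setminus\mathsf m_i$;
\item $X_j\wedge(X_{j'}\to l_j^-\vee F_j\vee F_{j'})\to F_j\vee Q_{j'}$;
\item $(X_j\to F_j\vee Q_{j'})\to Q_j\vee Q_{j'}$.\defend
\end{enumerate}
\end{defi}

One should think of a realizer of $X_j$ as a coordinate, with the sorts alternating along each
axis. Then (B1) decides whether one coordinate is followed by another, and (B2) places a tile at
each point. By (B3), a mismatch shows that one of the coordinates involved is faulty, which is
recorded by $F_j$. Finally, (B4) and (B5) say that, unless some $Q_j$ holds, there are faultless
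coordinates and each of them has a faultless successor.

\begin{defi}
We put $Q:=\bigvee_{j<4}Q_j$ and $O:=\bigwedge_{j<4}(N_j\to o)$, and
\[
C:=N_4\vee\Bigl(O\to\bigvee_{j<4}\neg N_j\Bigr).
\]
The formula $A_\D$ is the conjunction of the following formulae.
\begin{enumerate}[label=(A\arabic*),leftmargin=3.5em]
\item $\neg(z_i\wedge z_j)$, for $i<j<4$;
\item $\neg\neg w_j$ and $(N_j\to w_j)\to N_j\vee\neg N_j$, for $j\le4$;
\item $(\beta\to Q)\to C$.
\end{enumerate}
The \emph{rule of $\D$} is $A_\D/C$.\defend
\end{defi}

\begin{conv}
Once a realization $\sigma$ is fixed, we denote a propositional formula and its image under
$\sigma$ by the same expression.\defend
\end{conv}

\subsection{Elimination of Markov's Principle}\label{sub_markov}

The purpose of (A2) is to force the $z_j$ to be $\Sigma_1$-sentences, up to double negation.

\begin{lem}\label{sigmaness}
Let $W$ be a sentence and let $N$ be a negated sentence. Suppose that $T$ proves $\neg\neg W$ and
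$(N\to W)\to N\vee\neg N$. Then there is an $e$ such that $\vdash_TN\leftrightarrow\neg\neg Z$,
where $Z$ is $\exists x\,(\{e\}(x)=0)$. This is verifiable.
\end{lem}
\begin{proof}
Let $H(x)$ be $x\rz(N\to W)$. Then $\vdash_TH(x)\to N\vee\neg N$, and Corollary~\ref{rules}(ii)
gives a selector $\{e\}$. Now reason in $T$. Suppose that $\{e\}(x)=0$ and $\neg N$. Then $N$ has
no realizer, so $H(x)$ holds vacuously, and the selector gives $N$, a contradiction. Since $N$ is
a negation, we obtain $\neg\neg Z\to N$. Conversely, suppose that $N$ and $W$ hold. Then $H(x)$
holds for some $x$, and $\{e\}(x)$ must be $0$. Using $\neg\neg W$, we obtain $N\to\neg\neg Z$.
\end{proof}

\begin{defi}
Given $\Sigma_1$-formulae $Z_0,\dots,Z_3$, we write $Z$ for their disjunction and $\zn B$ for
$B\to Z$. We put
\[
\MP_Z:=\forall e\,\bigl(\zn\zn\{e\}(0)\dn\to\{e\}(0)\dn\vee Z\bigr),\qquad
\Gamma:=\MP_Z\wedge\bigwedge_{j<4}(\neg\neg Z_j\to Z_j).\tag*{$\lozenge$}
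\]
\end{defi}

The formula $\Gamma$ is almost negative and provable in $\pa$. By the $s$-$m$-$n$ theorem, $\MP_Z$
implies $\zn\zn R\to R\vee Z$ for every $\Sigma_1$-formula $R$, with arbitrary parameters.

\begin{lem}\label{elimination}
Let $R,Z_0,\dots,Z_3$ be $\Sigma_1$-sentences with $\vdash_\ha\neg(Z_i\wedge Z_j)$ for $i\ne j$.
Let $P(v)$ have the form $\bigwedge_{j<4}(\neg\neg Z_j\to P_j(v))$. Then
\[
\vdash_\ha\Gamma\wedge R\wedge P(v)\to\bigvee_{j<4}\neg Z_j
\qquad\text{implies}\qquad
\vdash_\ha R\wedge P(v)\to\bigvee_{j<4}\neg Z_j.
\]
This is verifiable.
\end{lem}
\begin{proof}
Choose $\ha_0$ so large that it proves the first implication and the sentences
$\neg(Z_i\wedge Z_j)$. We use the de Jongh translation with $L(v):=Z\wedge P(v)$.

Reason in $\pa$. Assume $R$, and assume that $\triangle\neg Z_j$ fails for all $j$. If
$(\neg\neg Z_j)^\circ$ held, then we would have $\triangle\neg\neg Z_j$, and so
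$\triangle\neg Z_i$ for $i\ne j$. Thus $(\neg\neg Z_j)^\circ$ fails. It follows that
$(\neg\neg Z_j\to B)^\circ$ holds as soon as $\neg\neg Z_j\to B$ follows from $L(v)$ in $\ha_0$.
This applies to the conjuncts of $P(v)$. It also applies to $\neg\neg Z_j\to Z_j$, because $Z$
implies $Z_j\vee\neg Z_j$.

Next, every implication or universal formula that is a subformula of $\MP_Z$ follows from $Z$.
Hence all $\triangle$-conjuncts in $(\MP_Z)^\circ$ are true. So this sentence is equivalent to
$\MP_Z$, which holds classically. We have now shown $(\Gamma\wedge R\wedge P(v))^\circ$. By
Lemma~\ref{dejongh}, we get $(\neg Z_j)^\circ$, and hence $\triangle\neg Z_j$, for some $j$. This
contradicts our assumption.

We conclude that $\pa$ proves $R\to\bigvee_j\triangle\neg Z_j$, and by Proposition~\ref{basic}(i)
so does $\ha$. By Proposition~\ref{basic}(ii), the formula $\triangle\neg Z_j$ implies
$Z\wedge P(v)\to\neg Z_j$ in $\ha$. Since $Z_j$ implies $Z$, it also implies $P(v)\to\neg Z_j$.
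All facts that we used are verifiable.
\end{proof}

\subsection{Extraction of a Tiling}\label{sub_extract}

\begin{prop}\label{core}
Suppose that $\D$ has no tiling. Fix a realization, and let $Z_0,\dots,Z_3$ be
$\Sigma_1$-formulae, possibly with parameters. Then $T$ proves the following: if the $Z_j$ are
pairwise incompatible, $N_j\leftrightarrow Z_j$ for all $j<4$, and $\MP_Z$ holds, then
$\beta\to Q$.
\end{prop}
\begin{proof}
Fix $n$ such that $\D$ does not tile $\{0,\dots,n\}^2$. We reason in $T$, and assume the three
hypotheses and $\beta$. Two observations are used throughout. First, in order to prove $F_j$ or
$Q_j$, we may assume $Z_j$. Second, $Z_i$ implies both $F_j$ and $Q_j$ whenever $i\ne j$. In
particular, $Z$ implies $F_j\vee F_{j'}$, $F_j\vee Q_{j'}$ and $Q$.

\medskip\noindent\textit{Step 1: coordinates.} Consider the almost negative formulae
\[
V_j(x):=(Z_j\to x\rz X_j)\wedge
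\forall u\,\Bigl(u\rz p_j\to\{x\}(u)\dn\vee\bigvee_{i\ne j}Z_i\Bigr).
\]
We claim that
\begin{gather}
X_j\leftrightarrow\exists x\,V_j(x),\label{coord}\\
Z_i\to\forall x\,V_j(x)\qquad\text{for }i\ne j.\label{vacuous}
\end{gather}
Statement \eqref{vacuous} is clear, and any realizer of $X_j$ satisfies $V_j$. For the remaining
direction of \eqref{coord}, assume $V_j(x)$ and $p_j$, and take $u$ with $u\rz p_j$. If $Z_i$
holds for some $i\ne j$, then $N_j\to a$ holds vacuously. In the other case, $\{x\}(u)$ converges
to some $y$. Under the assumption $N_j$, this $y$ realizes $(N_j\to a)\vee(N_j\to b)$. So we have
$N_j\to a$ if $(y)_0=0$, and $N_j\to b$ if $(y)_0\ne0$.

\medskip\noindent\textit{Step 2: clashes.} By \eqref{coord}, (B1) and (B2), there are selectors
$\lambda_j$ and $\kappa_{ij}$ with the following properties.
\begin{itemize}
\item If $V_j(x)$ and $V_{j'}(y)$, then $\lambda_j(x,y)$ converges to a sign $\pm$, and $l_j^\pm$
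holds.
\item If $V_i(x)$ and $V_j(y)$, then $\kappa_{ij}(x,y)$ converges to some $d\in D$, and
$t_{ij}^d$ holds.
\end{itemize}
We choose $\kappa_{ij}$ for horizontal $i$ and vertical $j$, and we let $\kappa_{ji}(y,x)$ be
$\kappa_{ij}(x,y)$. For crossing $i,j$, an \emph{$(i,j)$-clash} is a triple $(x,x',y)$ such that
\[
\lambda_i(x,x')=+\qquad\text{and}\qquad
(\kappa_{ij}(x,y),\kappa_{i'j}(x',y))\in D^2\setminus\mathsf m_i.
\]
This is a $\Sigma_1$-condition. We assign the sorts $i,i',j$ to the three places of the triple.
By (B3), there is a selector $\mu_{ij}$ with the following property.
\begin{itemize}
\item If $(x,x',y)$ is an $(i,j)$-clash with $V_i(x)$, $V_{i'}(x')$ and $V_j(y)$, then
$\mu_{ij}(x,x',y)$ converges to some $h\in\{i,i',j\}$, and $F_h$ holds.
\end{itemize}

\medskip\noindent\textit{Step 3: evidence of faults.} For $k\le n$ and all sorts $j$, we define
$\Sigma_1$-formulae $B_j^k(x)$, with indices of selectors as parameters, such that
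\begin{equation}\label{sound}
V_j(x)\wedge B_j^k(x)\to F_j.
\end{equation}
The formula $B_h^0(x)$ says that, for some crossing $i,j$, the number $x$ occupies the place of
sort $h$ in an $(i,j)$-clash on which $\mu_{ij}$ has value $h$. Nothing is demanded of the other
two entries. To prove \eqref{sound} for $B_h^0$, we may assume $Z_h$. By \eqref{vacuous}, the
other two entries then satisfy their formulae $V$, so the selector gives $F_h$.

Suppose that the formulae of level $k<n$ have been defined. Consider the almost negative formula
\[
H_j^k(x):=\forall y\,\bigl(V_{j'}(y)\to Z\vee\lambda_j(x,y)=-\vee B_{j'}^k(y)\bigr).
\]
If $V_j(x)$ and $H_j^k(x)$, then the antecedent of (B4) holds, by \eqref{coord} and
\eqref{sound}. So
\[
V_j(x)\wedge H_j^k(x)\to F_j\vee Q_{j'}.
\]
Let $\delta_j^k$ be a selector for this implication, and put
\[
B_j^{k+1}(x):=B_j^0(x)\vee\delta_j^k(x)=0,\qquad U_j^k:=\exists x\,(\delta_j^k(x)=1).
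\]
Since $Z_j$ implies $H_j^k(x)$, we have \eqref{sound} for $B_j^{k+1}$. Since $Z_{j'}$ implies both
$V_j(x)$ and $H_j^k(x)$ for all $x$, we have $U_j^k\to Q_{j'}$.

Finally, consider the almost negative formula
\[
I_j:=\forall x\,\bigl(V_j(x)\to Z\vee B_j^n(x)\bigr).
\]
By \eqref{coord}, \eqref{sound} and (B5), we have $I_j\to Q_j\vee Q_{j'}$. Let $\varepsilon_j$ be
a selector for this implication. Since $Z$ implies $I_j$, we see that $\varepsilon_j(0)=0$ implies
$Q_j$, and that $\varepsilon_j(0)=1$ implies $Q_{j'}$. Let $U$ be the disjunction of all formulae
$U_j^k$, $\varepsilon_j(0)=0$ and $\varepsilon_j(0)=1$. Then $U$ is $\Sigma_1$ and $U\to Q$.

\medskip\noindent\textit{Step 4: the square.} It suffices to prove $U\vee Z$. By $\MP_Z$, we may
assume $\zn U$ and aim for $Z$. Put $G_j^k(x):=V_j(x)\wedge\zn B_j^k(x)$. We claim that, for
$k<n$,
\begin{gather}
\zn\zn\exists x\,G_j^n(x),\label{start}\\
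G_j^{k+1}(x)\to\zn\zn\exists y\,\bigl(G_{j'}^k(y)\wedge\lambda_j(x,y)=+\bigr).\label{next}
\end{gather}
For \eqref{start}, assume $\zn\exists x\,G_j^n(x)$. Then $V_j(x)$ implies $\zn\zn B_j^n(x)$, and
so $B_j^n(x)\vee Z$ by $\MP_Z$. Hence $I_j$ holds. This gives $U$, and therefore $Z$.

For \eqref{next}, assume $G_j^{k+1}(x)$ and
$\zn\exists y\,(G_{j'}^k(y)\wedge\lambda_j(x,y)=+)$. If $V_{j'}(y)$, then $\lambda_j(x,y)$
converges to a sign. If this sign is $+$, then $\zn\zn B_{j'}^k(y)$, and so $B_{j'}^k(y)\vee Z$.
Hence $H_j^k(x)$ holds, and $\delta_j^k(x)$ is $0$ or $1$. In the first case we have
$B_j^{k+1}(x)$, and in the second case we have $U$. Both imply $Z$.

As our goal is $Z$, we may use $B$ whenever we know $\zn\zn B$. We use \eqref{start} twice and
\eqref{next} $2n$ times. This gives numbers $x_0,\dots,x_n$ of sorts $0,1,0,\dots$ and numbers
$y_0,\dots,y_n$ of sorts $2,3,2,\dots$, such that $x_r$ and $y_r$ satisfy the formulae $G^{n-r}$
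of their sorts, and such that the appropriate $\lambda$ has value $+$ on each consecutive pair.
The selectors $\kappa_{ij}$ assign a tile to each pair $(x_r,y_s)$. By the choice of $n$, two
neighbouring tiles do not match. So three of our numbers form an $(i,j)$-clash. They satisfy their
formulae $V$, so $\mu_{ij}$ converges on this clash, and one of the three satisfies the formula
$B^0$ of its sort. Since $B_h^0$ implies $B_h^k$ for all $k$, we obtain $Z$.
\end{proof}

\subsection{The Admissibility Theorem}\label{sub_adm}

\begin{thm}\label{admissible}
If $\D$ has no tiling, then $\vdash_\ha\Box_T\sigma A_\D\to\Box_T\sigma C$ for every realization
$\sigma$.
\end{thm}
\begin{proof}
The sentence in question is $\Pi_2$, so it suffices to argue in $\pa$. Assume that
$\vdash_TA_\D$. By (A2) and Lemma~\ref{sigmaness}, there are sentences $Z_j$ of the form
$\exists x\,(\{e_j\}(x)=0)$ with $\vdash_TN_j\leftrightarrow\neg\neg Z_j$, for $j\le4$. By (A1)
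and Corollary~\ref{rules}(i), the sentences $Z_0,\dots,Z_3$ are pairwise incompatible in $\ha$. We
form $\Gamma$ from these four sentences.

Proposition~\ref{core}, with $e_0,\dots,e_3$ as parameters, is a single theorem of $T$, so $\pa$
knows that it is provable. Substituting numerals, we get $\vdash_T\Gamma\to(\beta\to Q)$. By (A3),
it follows that $\vdash_T\Gamma\to C$. Corollary~\ref{rules}(ii) now gives $\Sigma_1$-sentences
$R_0$ and $R_1$ such that $T$ proves
\[
\Gamma\to R_0\vee R_1,\qquad\Gamma\wedge R_0\to\neg\neg Z_4,\qquad
\Gamma\wedge R_1\wedge O\to\bigvee_{j<4}\neg Z_j.
\]
By Corollary~\ref{rules}(i), the first two are provable in $\ha$. Since $\vdash_\pa\Gamma$, we get
$\vdash_\pa Z_4\vee R_1$, and therefore $\vdash_\ha Z_4\vee R_1$.

To deal with the third, consider the almost negative formula
\[
P(v):=\bigwedge_{j<4}\bigl(\neg\neg Z_j\to(v)_j\rz(N_j\to o)\bigr).
\]
By Theorem~\ref{troelstra}(i), we have $\vdash_TO\leftrightarrow\exists v\,P(v)$. So $T$ proves
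$\Gamma\wedge R_1\wedge P(v)\to\bigvee_{j<4}\neg Z_j$, and by Corollary~\ref{rules}(i) so does
$\ha$. Lemma~\ref{elimination} allows us to drop $\Gamma$. Hence
$\vdash_TR_1\to(O\to\bigvee_{j<4}\neg N_j)$. Together with $\vdash_TZ_4\vee R_1$, this yields
$\vdash_TC$.
\end{proof}

\section{Counterexamples from Periodic Tilings}\label{sec_counter}

Throughout this section, $\D$ is a tile set with a periodic tiling
$\tau\colon(\mathbb Z/n\mathbb Z)^2\to D$. We construct a realization under which $T$ proves
$A_\D$, but not $C$. Section~\ref{sub_free} contains a combinatorial lemma, and
Section~\ref{sub_real} defines the realization. In Section~\ref{sub_beta}, we derive $\beta$ from
an almost negative sentence. Section~\ref{sub_counter} completes the proof.

\subsection{Free Numbers}\label{sub_free}

We want to call all but a few numbers `free', in such a way that no small program can exhibit a
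free number, not even with the help of two other free numbers. The number of exceptions will
depend on a parameter $c$. We put $m(c):=2(c+1)^2$.

\begin{defi}
For a predicate $Y$, the formula $\tree(c,Y,x)$ says that $x=\langle J,e\rangle$, where $J$ is a
set of $m(c)$ numbers and the following holds for all $s\in J$ with $Y(s)$:
\begin{itemize}
\item $\{e\}(s)$ converges to a pair $\langle J',e'\rangle$, where $J'$ is a set of $m(c)$ numbers;
\item for all $u\in J'$ with $Y(u)$, the computation $\{e'\}(u)$ converges to some
$h\notin\{s,u\}$ with $Y(h)$.
\end{itemize}
For a finite set $K$, we write $\overline K$ for the predicate of lying outside $K$.\defend
\end{defi}

\begin{lem}\label{hitting}
The theory $\pa$ proves the following. For any list of at most $c+1$ numbers $x_i$, there is a set
$K$ with $|K|\le c+1$ such that $\tree(c,\overline K,x_i)$ fails for all $i$.
\end{lem}
\begin{proof}
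Write $m=m(c)$. We may discard those $x_i=\langle J_i,e_i\rangle$ for which $|J_i|\ne m$. For each
remaining $i$, choose two numbers below $m$, all choices being uniform and independent. The first
number picks an element $s_i\in J_i$. If $\{e_i\}(s_i)$ converges to $\langle J',e'\rangle$ with
$|J'|=m$, then the second number picks an element $u_i\in J'$. If, in addition, $\{e'\}(u_i)$
converges to a number outside $\{s_i,u_i\}$, then we call this number $h_i$. In the other cases,
$u_i$ or $h_i$ remains undefined.

Any given number equals $s_i$ with probability at most $1/m$, and likewise for $u_i$. For
$k\ne i$, the number $h_k$ depends only on the choices made for $k$, so it equals $s_i$ or $u_i$
with probability at most $2/m$. There are at most $c(c+1)<m/2$ such pairs $(i,k)$. Hence there is
an outcome in which none of these coincidences occurs. For this outcome, let $K$ consist of the
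$h_i$ that are defined. Then no $s_i$ or $u_i$ lies in $K$. If $\tree(c,\overline K,x_i)$ held,
then $u_i$ and $h_i$ would be defined and $h_i\notin K$, which is absurd.

Only finitely many computations are involved, and $\pa$ proves that the table of the convergent
ones exists. The rest of the argument is finite counting.
\end{proof}

Let $\Phi$ be the partial recursive function that, on input $g$, computes
$\{g\}(0)=\langle j,e\rangle$ and then outputs $\{e\}(0)$. Say that $K$ is \emph{adequate} for $c$
if $|K|\le c+1$ and there is no $g\le c$ such that $\Phi(g)$ converges and
$\tree(c,\overline K,\Phi(g))$ holds. Since $\tree(c,\overline K,x)$ is $\Sigma_1$, adequacy is a
$\Pi_1$-condition.

Now let $S_0(c)$ be a primitive recursive predicate that, provably in $\ha$, holds for at most one
$c$. We shall specify it in a moment. We write $S$ for $\exists c\,S_0(c)$.

Every number codes a quadruple $\langle i,\alpha,z,r\rangle$, and we call $z$ its \emph{block}. If
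$\alpha<n$, we call the number a \emph{probe of type $\alpha$} if $i=0$, and a \emph{seed of type
$\alpha$} if $i=1$. We compute with types modulo $n$. A \emph{class} is the set of all probes, or
of all seeds, of one type. Every block contains infinitely many elements of each class.

\begin{defi}
We define the following negative formulae.
\begin{enumerate}[label=(\roman*)]
\item $\hit(c,K)$ says that $S_0(c)$ holds, $K$ is adequate for $c$, and no set with a smaller
code is adequate for $c$.
\item $\free(u)$ is $\forall c,K\,(\hit(c,K)\to u\notin K)$.
\item $\new(y)$ says: if $\hit(c,K)$, and $z\le c$ or $z$ is the block of an element of $K$, then
$\neg(\{z\}(0)=y)$.\defend
\end{enumerate}
\end{defi}

By Lemma~\ref{hitting} and Proposition~\ref{basic}(i), the theory $\ha$ proves
\begin{equation}\label{hitexists}
S_0(c)\to\neg\neg\exists K\,\hit(c,K).
\end{equation}
It also proves that at most one pair $(c,K)$ satisfies $\hit$. For such a pair, $\free(u)$ is
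therefore equivalent to $u\notin K$.

\subsection{Definition of the Realization}\label{sub_real}

For $j<4$, let $Z_j$ be the following $\Sigma_1$-sentence: there is a $c$ with $S_0(c)$ such that,
when the graph of $\{(c)_0\}$ is enumerated one pair at a time, $j$ is the first number below $4$
to have occurred as the value at $2c+3$ different arguments. We also put $Z_4:=S$. Provably in
$\ha$, the sentences $Z_0,\dots,Z_3$ are pairwise incompatible and imply $S$. For a number $e$,
put
\[
\Theta_e:=\forall y\,\Bigl(\new(y)\to\bigvee_{j<4}(\{e\}(y)=j\wedge\neg Z_j)\Bigr).
\]
The G\"odel number of $\Theta_e$ is a primitive recursive function of $e$ and the G\"odel number
of $S_0$. By the Diagonalization Lemma, we can therefore choose $S_0$ such that, provably in
$\ha$,
\[
S_0(c)\ \leftrightarrow\ c\text{ is the least pair }\langle e,\pi\rangle
\text{ such that }\pi\text{ codes a $T$-proof of }\Theta_e.
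\]

\begin{lem}\label{sfalse}
The sentence $S$ is false. That is, $T$ proves none of the sentences $\Theta_e$.
\end{lem}
\begin{proof}
Suppose that $S_0(c)$ is true, and let $e=(c)_0$. Then $\vdash_T\Theta_e$, so $\Theta_e$ is true
by Corollary~\ref{rules}(i). At most $2c+2$ numbers fail to satisfy $\new$. Hence $\{e\}$ takes a
value below $4$ at infinitely many arguments, and $Z_j$ is true for some $j<4$. Among the $2c+3$
arguments with value $j$, at least one satisfies $\new$. But then $\Theta_e$ gives $\neg Z_j$.
\end{proof}

In our realization, $z_j$ will be $Z_j$, so that $N_j$ is the negative sentence $\neg\neg Z_j$.
For a type $\gamma$, let $\ex(\gamma)$ be the sentence stating that there are a $c$ with $S_0(c)$
and a set $J$ of $m(c)$ numbers such that
\[
\forall u\in J\ \forall s\,\bigl(s\text{ is a seed of type }\gamma\wedge\free(u)\to
\exists h\,(h\notin\{s,u\}\wedge\free(h))\bigr).
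\]
We read this as `the type $\gamma$ is excluded'. For a sort $j$ and a type $\alpha$, we put
\[
\val_j(u):=N_j\to\free(u),\qquad
E_j^\alpha:=N_j\to\bigwedge_{\gamma\ne\alpha}\ex(\gamma).
\]
The formula $\val_j$ is negative. The sentence $E_j^\alpha$ plays the role of `the coordinate of
sort $j$ equals $\alpha$'.

\begin{defi}
The realization $\sigma$ is given as follows.
\begin{enumerate}[label=(\roman*)]
\item For $j\le4$, the letter $z_j$ is $Z_j$, and $w_j$ is
\[
\exists y\,\forall k\,\forall e\le k\,
\bigl(k\text{ is the least witness of }Z_j\to\neg(\{e\}(0)=y)\bigr).
\]
\item The letter $p_j$ says that there is a probe $u$ with $\val_j(u)$.
\item The letter $a$ says that there are a free probe and a free seed of the same type, and $b$
says that there are a free probe and a free seed of different types.
\item The letter $f$ is $\bigwedge_\gamma\ex(\gamma)$, the letter $o$ is $\exists y\,\new(y)$, and
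$q$ is $\exists x\,\exists c\,(S_0(c)\wedge\tree(c,\free,x))$.
\item The letter $l_j^+$ is $\bigvee_\alpha(E_j^\alpha\wedge E_{j'}^{\alpha+1})$, and $l_j^-$ is
$\bigvee_\alpha\bigvee_{\gamma\ne\alpha+1}(E_j^\alpha\wedge E_{j'}^\gamma)$.
\item For $i$ horizontal and $j$ vertical, $t_{ij}^d$ is
$\bigvee_{\tau(\alpha,\gamma)=d}(E_i^\alpha\wedge E_j^\gamma)$.\defend
\end{enumerate}
\end{defi}

It is immediate from these definitions that
\begin{equation}\label{two}
\vdash_\ha E_j^\alpha\wedge E_j^\gamma\to F_j\qquad\text{for }\alpha\ne\gamma.
\end{equation}

\subsection{Verification of the Tiling Formula}\label{sub_beta}

In the absence of Markov's principle, a function that converges on all free numbers cannot simply
be assumed to converge somewhere. The following sentence provides the convergence that we need.

\begin{defi}
The sentence $G$ is the conjunction of $S$ with the following statements, one for each sort $j$
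and each class. For all $e$ and $k$, if $\{e\}$ converges on every $u$ in the class with
$\val_j(u)$, then $\{e\}$ converges on at least $k$ elements of the class.\defend
\end{defi}

Notice that $G$ is almost negative. The next three lemmata are proved in $T+G$. In their proofs,
$c$ is the number with $S_0(c)$, and $m=m(c)$.

\begin{lem}\label{write}
In $T+G$: if $s$ is a seed of type $\alpha$ with $\val_j(s)$, then $X_j$ and $E_j^\alpha$ hold.
\end{lem}
\begin{proof}
Let $u$ be a probe with $\val_j(u)$. If $u$ has type $\alpha$, then $N_j\to a$, and otherwise
$N_j\to b$. This proves $X_j$. Now assume $N_j$, so that $s$ is free, and let $\gamma\ne\alpha$.
To verify $\ex(\gamma)$, let $J$ be any set of $m$ probes, and always use $s$ itself as the
witness $h$. It differs from all probes and from all seeds of type $\gamma$.
\end{proof}

\begin{lem}\label{read}
In $T+G$: if $X_j$ holds, then $E_j^\alpha$ holds for some type $\alpha$.
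\end{lem}
\begin{proof}
By $X_j$, every probe $u$ with $\val_j(u)$ gives $(N_j\to a)\vee(N_j\to b)$. Let $\{e\}$ be a
selector for this implication. By $G$, we can choose $2m$ probes of each type on which $\{e\}$
converges. Say that a chosen probe $u$ \emph{opposes} a type $\gamma$ if either $\{e\}(u)=0$ and
$u$ does not have type $\gamma$, or $\{e\}(u)\ne0$ and $u$ has type $\gamma$. If
$\gamma\ne\gamma'$, then each chosen probe of type $\gamma$ opposes $\gamma$ or $\gamma'$. So at
most one type has fewer than $m$ opponents. Fix $\alpha$ such that every $\gamma\ne\alpha$ has at
least $m$ opponents.

Assume $N_j$, let $\gamma\ne\alpha$, and let $J$ be a set of $m$ opponents of $\gamma$. Let
$u\in J$ be free and let $s$ be a seed of type $\gamma$. Since $\val_j(u)$ holds, the selector
applies to $u$. If $\{e\}(u)=0$, it gives a free probe $u'$ and a free seed $s'$ of the same type,
whereas $u$ and $s$ have different types. If $\{e\}(u)\ne0$, it gives a free probe $u'$ and a free
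seed $s'$ of different types, whereas $u$ and $s$ have the same type. In both cases, $u'\ne u$ or
$s'\ne s$. As no probe is a seed, one of $u'$ and $s'$ lies outside $\{s,u\}$. This proves
$\ex(\gamma)$.
\end{proof}

\begin{lem}\label{vote}
Let $i\ne j$ be sorts, let $\alp ha$ be a type and let $B$ be a sentence. In $T+G$: if
$(N_i\to B)\vee F_j$ holds for every seed $s$ of type $\alpha$ with $\val_j(s)$, then
$(N_i\to B)\vee Q_j$.
\end{lem}
\begin{proof}
Take a selector $\{e\}$ for the hypothesis. By $G$, it converges on a set $J$ of $m$ seeds of type
$\alpha$. First, suppose that $\{e\}(s)=0$ for some $s\in J$. Assuming $N_i$, we have $\neg N_j$,
so $\val_j(s)$ holds vacuously and the selector gives $N_i\to B$. Hence $N_i\to B$ holds outright.

Now suppose that $\{e\}(s)\ne0$ for all $s\in J$, and assume $N_j$. If $s\in J$ is free, then the
selector gives $F_j$, and so $\ex(\alpha)$. Thus there is a set $J'$ of $m$ numbers such that, for
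every free $u\in J'$, there is a free $h\notin\{s,u\}$. By $\ect$, such an $h$ is computed from
$u$ by some index $e'$. A second application of $\ect$ gives an index $e^*$ that computes such a
pair $\langle J',e'\rangle$ from each free $s\in J$. Then $\tree(c,\free,\langle J,e^*\rangle)$
holds, which proves $q$.
\end{proof}

\begin{prop}\label{betaholds}
We have $\vdash_TG\to\beta$.
\end{prop}
\begin{proof}
Reason in $T+G$. Lemma~\ref{read} gives (B1) and (B2).

The antecedent of (B3) provides types $\alpha,\alpha_1,\alpha_2,\gamma_1,\gamma_2$ with
\[
E_i^\alpha\wedge E_{i'}^{\alpha+1},\qquad E_i^{\alpha_1}\wedge E_j^{\gamma_1},\qquad
E_{i'}^{\alpha_2}\wedge E_j^{\gamma_2}.
\]
Here $d=\tau(\alpha_1,\gamma_1)$ and $d'=\tau(\alpha_2,\gamma_2)$ if $i$ is horizontal, and the
arguments of $\tau$ are interchanged if $i$ is vertical. Since $\tau$ is a tiling and
$(d,d')\notin\mathsf m_i$, we must have $\alpha_1\ne\alpha$, or $\alpha_2\ne\alpha+1$, or
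$\gamma_1\ne\gamma_2$. By \eqref{two}, these cases give $F_i$, $F_{i'}$ and $F_j$, respectively.

Assume the antecedent of (B4). By Lemma~\ref{read}, there is an $\alpha$ with $E_j^\alpha$. Let
$s$ be a seed of type $\alpha+1$ with $\val_{j'}(s)$. By Lemma~\ref{write}, we have $X_{j'}$ and
$E_{j'}^{\alpha+1}$, so we get $l_j^-\vee F_j\vee F_{j'}$. In the first case, we have
$E_j^{\alpha_1}\wedge E_{j'}^\gamma$ with $\gamma\ne\alpha_1+1$. Then $\alpha_1\ne\alpha$ or
$\gamma\ne\alpha+1$, and \eqref{two} applies. So $F_j\vee F_{j'}$ holds in all cases, and
Lemma~\ref{vote} gives $F_j\vee Q_{j'}$.

Finally, assume the antecedent of (B5). By Lemma~\ref{write}, every seed $s$ of type $0$ with
$\val_j(s)$ gives $Q_{j'}\vee F_j$. So Lemma~\ref{vote} gives $Q_{j'}\vee Q_j$.
\end{proof}

It remains to obtain $G$. A realizer of $N_j\to o$ need not converge unless $N_j$ holds, so we
cannot use its value. But we can use its \emph{index}.

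\begin{lem}\label{getG}
We have $\vdash_TO\to G\vee\neg N_0$.
\end{lem}
\begin{proof}
Reason in $T$ and assume $O$. By $\ect$, there are $e_0,\dots,e_3$ such that $N_j$ implies that
$\{e_j\}(0)$ converges to a number satisfying $\new$. By the definition of $\new$, if $N_j$ and
$\hit(c,K)$ hold, then $e_j>c$ and no element of $K$ has block $e_j$.

It follows that $\val_j(u)$ holds for all $u$ with block $e_j$. There are infinitely many such $u$
in each class, so we obtain all conjuncts of $G$ other than $S$. If some $c<e_0$ satisfies $S_0$,
then we have $G$. Otherwise, $Z_0$ would give a $c\ge e_0$ with $S_0(c)$, which is impossible by
\eqref{hitexists} and the previous paragraph. So in that case we have $\neg N_0$.
\end{proof}

\subsection{The Counterexample}\label{sub_counter}

\begin{thm}\label{counter}
If $\D$ has a periodic tiling, then there is a realization $\sigma$ such that
$\vdash_T\sigma A_\D$ and $\nvdash_T\sigma C$.
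\end{thm}
\begin{proof}
We use the realization from Section~\ref{sub_real}, for which we have already observed (A1).

We turn to (A2). Clearly $\vdash_\pa w_j$, and since $\neg\neg w_j$ is negative, it is provable in
$\ha$. Now reason in $T$ and assume $N_j\to w_j$. By $\ect$, there is an $e$ such that $N_j$
implies that $\{e\}(0)$ converges to a witness $y$ of $w_j$. If $Z_j$ has a witness below $e$,
then $N_j$ holds. Suppose that it has none. If $Z_j$ held, then its least witness would be at
least $e$, and we would get both $\{e\}(0)=y$ and its negation. So $\neg N_j$ holds.

For (A3), reason in $T$ and assume $\beta\to Q$. By Proposition~\ref{betaholds}, we have
$G\to\bigvee_{j<4}(N_j\to q)$. We apply $\ect$ twice, first with antecedent $N_j$ and then with
antecedent $G$. This yields an index $g$ with the following property:
\begin{quote}
if $G$ holds, then $\{g\}(0)$ converges to a pair $\langle j,e\rangle$ with $j<4$, such that $N_j$
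implies $\Phi(g)\dn\wedge\exists c\,(S_0(c)\wedge\tree(c,\free,\Phi(g)))$.
\end{quote}
If some $c<g$ satisfies $S_0$, then $N_4$ holds, and hence so does $C$. Suppose that no $c<g$
does. We assume $O$ and prove $\bigvee_{j<4}\neg N_j$. By Lemma~\ref{getG}, we may assume $G$.
Then $S_0(c)$ holds for some $c\ge g$, and $\{g\}(0)$ converges to a pair $\langle j,e\rangle$ as
above. We claim that $\neg N_j$. Indeed, suppose that $N_j$ holds. Since we are aiming for a
contradiction, \eqref{hitexists} allows us to take a $K$ with $\hit(c,K)$. Then $\Phi(g)$ converges
and $\tree(c,\overline K,\Phi(g))$ holds, although $g\le c$ and $K$ is adequate for $c$. This
proves the claim, and we conclude that $\vdash_TA_\D$.

Finally, suppose that $\vdash_TC$. By the disjunction property, $T$ proves $\neg\neg S$ or
$O\to\bigvee_{j<4}\neg Z_j$. In the first case, $S$ is true by Corollary~\ref{rules}(i). In the
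second case, $T$ proves $\new(y)\to\bigvee_{j<4}\neg Z_j$, because $\new(y)$ implies $O$. By
Corollary~\ref{rules}(ii), it then proves $\Theta_e$ for some $e$. Both cases contradict
Lemma~\ref{sfalse}.
\end{proof}

\section{Applications}\label{sec_app}

We now combine Theorems~\ref{admissible} and~\ref{counter}. We first treat provability logics and
then admissible rules. Together, Theorems~\ref{main_pl} and~\ref{main_rules} contain the Main
Theorem.

\subsection{The Provability Logic of \texorpdfstring{$\ha+\ect$}{HA+ECT0}}

\begin{thm}\label{main_pl}
Let $U$ be any $\Sigma_1$-sound extension of $\ha$. Then it is undecidable whether, for a given
box-free $A$, the sentence $\Box A\to\Box C$ belongs to the logic for $\Box_T$ with respect to
$U$. In particular, the provability logic of $\ha+\ect$ is undecidable.
\end{thm}
\begin{proof}
The formula $A_\D$ is computable from $\D$, and $C$ does not depend on $\D$. If $\D$ has no
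tiling, then $\Box A_\D\to\Box C$ belongs to the logic, by Theorem~\ref{admissible}. Suppose that
$\D$ has a periodic tiling, and let $\sigma$ be as in Theorem~\ref{counter}. Then $U$ proves the
true $\Sigma_1$-sentence $\Box_T\sigma A_\D$, but not the false $\Sigma_1$-sentence
$\Box_T\sigma C$. So $\Box A_\D\to\Box C$ does not belong to the logic. A decision procedure would
therefore contradict Theorem~\ref{gk}. For the last statement, note that $T$ is $\Sigma_1$-sound
by Corollary~\ref{rules}(i).
\end{proof}

The theorem also applies when $U$ is $\ha$, $\pa$ or the set of all true sentences. So the
principles of provable realizability remain undecidable if we allow classical reasoning about
them, or only ask that they be true.

\subsection{The Admissible Rules of \texorpdfstring{$\ha+\ect$}{HA+ECT0}}

\begin{thm}\label{main_rules}
It is undecidable whether, for a given propositional formula $A$, the rule $A/C$ is admissible in
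$\ha+\ect$.
\end{thm}
\begin{proof}
If $\D$ has no tiling, then $A_\D/C$ is admissible, by Theorem~\ref{admissible} and the soundness
of $\ha$. If $\D$ has a periodic tiling, then it is not, by Theorem~\ref{counter}. Now apply
Theorem~\ref{gk}.
\end{proof}

\begin{cor}
The set of quasi-identities that hold in the Lindenbaum Heyting algebra of $\ha+\ect$ is
undecidable. Hence so are the universal and the elementary theory of this algebra.
\end{cor}
\begin{proof}
The rule $A/C$ is admissible exactly if the algebra satisfies $A=\top\Rightarrow C=\top$.
\end{proof}

\section{Conclusion}

We set out to see whether the decidability results for the provability logic of Heyting Arithmetic
survive the addition of the Extended Church's Thesis. They do not. We obtained the following
results.
\begin{enumerate}[label=(\roman*)]
\item The provability logic of $\ha+\ect$ is undecidable, already at modal depth one.
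\item The same holds for the logic of its provability predicate with respect to any
$\Sigma_1$-sound extension of $\ha$, including true arithmetic.
\item The admissible propositional rules of $\ha+\ect$ are undecidable, even for one fixed
conclusion.
\item The Lindenbaum algebra of $\ha+\ect$ has an undecidable universal theory.
\end{enumerate}
We have not determined the exact complexity of the provability logic or of the set of admissible
rules. Both are $\Pi_2$ by definition, and our proof leaves open whether they are recursively
enumerable. It also leaves open what happens for the weaker thesis $\mathsf{CT}_0$, in which the
almost negative antecedent is absent.

\begin{thebibliography}{99}\small

\bibitem{AK} R.\,N. Almeida and S.\,B. Knudstorp. Medvedev logic is undecidable.
arXiv:2609.13359, 2026.

\bibitem{AM} M. Ardeshir and M. Mojtahedi. The $\Sigma_1$-provability logic of $\ha$.
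\emph{Annals of Pure and Applied Logic} 169, 2018.

\bibitem{BV} L. Beklemishev and A. Visser. Problems in the logic of provability. In
\emph{Mathematical Problems from Applied Logic I}. Springer, 2006.

\bibitem{BGG} E. B\"orger, E. Gr\"adel and Y. Gurevich. \emph{The Classical Decision Problem}.
Springer, 1997.

\bibitem{Friedman} H. Friedman. Classically and intuitionistically provably recursive functions.
In \emph{Higher Set Theory}, Lecture Notes in Mathematics 669. Springer, 1978.

\bibitem{Gavrilenko} Yu.\,V. Gavrilenko. Recursive realizability from the intuitionistic point of
view. \emph{Soviet Mathematics Doklady} 23, 1981.

\bibitem{GK} Y. Gurevich and I. Koryakov. Remarks on Berger's paper on the domino problem.
\emph{Siberian Mathematical Journal} 13, 1972.

\bibitem{Iemhoff} R. Iemhoff. On the admissible rules of intuitionistic propositional logic.
\emph{Journal of Symbolic Logic} 66, 2001.

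\bibitem{KMW} A.\,S. Kahr, E.\,F. Moore and H. Wang. Entscheidungsproblem reduced to the
$\forall\exists\forall$ case. \emph{Proceedings of the National Academy of Sciences} 48, 1962.

\bibitem{LvO} S. Lee and J. van Oosten. Basic subtoposes of the effective topos.
\emph{Annals of Pure and Applied Logic} 164, 2013.

\bibitem{Mojtahedi} M. Mojtahedi. On the provability logic of $\ha$. arXiv:2206.00445, 2022.

\bibitem{Plisko} V. Plisko. A survey of propositional realizability logic.
\emph{Bulletin of Symbolic Logic} 15, 2009.

\bibitem{Rybakov} V.\,V. Rybakov. \emph{Admissibility of Logical Inference Rules}. Elsevier, 1997.

\bibitem{Smorynski} C. Smory\'nski. Applications of Kripke models. Chapter V of \cite{Troelstra}.

\bibitem{Solovay} R.\,M. Solovay. Provability interpretations of modal logic.
\emph{Israel Journal of Mathematics} 25, 1976.

\bibitem{Troelstra} A.\,S. Troelstra, editor. \emph{Metamathematical Investigation of
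Intuitionistic Arithmetic and Analysis}. Lecture Notes in Mathematics 344. Springer, 1973.

\bibitem{Rules} A. Visser. Rules and arithmetics. \emph{Notre Dame Journal of Formal Logic} 40,
1999.

\bibitem{Subst} A. Visser. Substitutions of $\Sigma^0_1$-sentences: explorations between
intuitionistic propositional logic and intuitionistic arithmetic.
\emph{Annals of Pure and Applied Logic} 114, 2002.

\bibitem{Closed} A. Visser. Closed fragments of provability logics of constructive theories.
\emph{Journal of Symbolic Logic} 73, 2008.

\bibitem{VZ} A. Visser and J. Zoethout. Provability logic and the completeness principle.
\emph{Annals of Pure and Applied Logic} 170, 2019. arXiv:1804.09451.

\end{thebibliography}

\end{document}
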